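\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\gf}{\mathsf{f}}
\newcommand{\gi}{\mathsf{i}}
\newcommand{\gc}{\mathsf{g}}
\newcommand{\go}{\mathsf{o}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\e}{\mathrm{e}}
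\newcommand{\ths}{{\theta_\star}}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}

\title[Identifiability of LSTM observation-driven models]{Identifiability of
observation-driven models with a deep LSTM link function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study observation-driven models whose link function is a multilayer long
short-term memory (LSTM) network. They include recurrent language models and
neural autoregressions for counts. Suppose that the weights satisfy explicit
polynomial inequations and that the first layer is not confined to finitely
many states. We prove that the law of the observations then determines all the
weights, up to permutations and sign changes of the units, among all networks
of the same depth and no larger widths. The observations may be binary, the
output may be scalar, the initial state is unknown and no stability is
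assumed. Apart from the input embedding, the weights are already determined by
the predictions made along a single sequence, which may be constant. A
first-order version of the result shows that the Fisher information is
nonsingular and gives the asymptotic normality of the maximum likelihood
estimator on finite alphabets. The proofs use Ax's theorem on the exponential
function to make up for the absence of continuous inputs.
\end{abstract}

\subjclass[2020]{Primary: 62M10, 62F12; Secondary: 62M45, 93B30, 12H05.}
\keywords{identifiability, observation-driven models, LSTM, language models,
time series of counts, Ax--Schanuel theorem}

\maketitle

\section{Introduction}

In an observation-driven model (ODM), a notion due to \cite{cox}, the
conditional law of the next observation is given by a hidden state, which a
link function updates from the observations themselves. GARCH models and
Poisson autoregressions are the classical examples. In many applications the
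link function is now a multilayer LSTM network \cite{hochreiter,gers}. This is
the case for recurrent language models \cite{graves,zaremba} and for the DeepAR
method of forecasting counts and real-valued series \cite{salinas}.

Likelihood theory for ODMs has two parts. One first shows that the maximum
likelihood estimator approaches the set of parameters that produce the true
law, see \cite{drs16,sdr21}. One must then find this set. For GARCH models a
coprimeness condition reduces it to a point \cite{berkes}. Douc, Roueff and Sim
\cite{drs21} proved that this condition is necessary and sufficient, at interior
parameters, for a large class of linear link functions. For a general
contracting link, they showed that equivalent parameters have the same link
function on an attractor. Their argument requires that the hidden variable can
be read off the conditional law of the next observation. An LSTM raises three
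difficulties. The conditional law reveals only a projection of its last layer.
Its link function need not contract. Finally, when the observations are
discrete, the network only visits a countable set of states, so no variable can
be moved freely.

The last difficulty also separates our problem from the literature on neural
networks. The map computed by a feedforward $\tanh$ network determines its
weights up to symmetries, under suitable conditions
\cite{sussmann,fefferman,vb21}. Albertini and Sontag \cite{albertini} proved
the analogue for recurrent networks without gates. These results use inputs
that range over a continuum. Nonsingularity of the information matrix of
feedforward networks is studied in \cite{fukumizu}, see also \cite{grohs}.
Transformer decoders are considered in \cite{konda}, and a realization theory
for continuous-time LSTMs is begun in \cite{gonzalez}. For general next-token
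predictors, \cite{roeder,marconato} identify the final representation up to
linear maps, but not the weights that compute it. We know of no earlier
identifiability theorem for the weights of an LSTM, even with one layer and
real inputs.

We prove such a theorem for every depth, all widths at least two, and discrete
as well as continuous observations. Theorem~\ref{thm:main} states that a network
whose weights avoid an explicit algebraic hypersurface, and whose first layer
visits infinitely many states, is determined by the law of its observations up
to signed permutations of its units. The competing network is only required to
have the same depth and to be no wider. No contraction is assumed, so chaotic
networks are allowed. Nor is any richness of the input needed: the predictions
along one sequence determine everything but the input embedding.
Theorem~\ref{thm:first} is the first-order version of this statement. Together
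they show that, on a finite alphabet, an LSTM is a regular parametric model
modulo a finite group near such a parameter (Theorem~\ref{thm:mle}).

The proof first replaces the sequence of states by an analytic arc of states on
which the two networks agree. Ax's theorem \cite{ax} then shows that, outside a
finite-dimensional space, the arguments of the nonlinearities can be shifted
without destroying any identity along the arc. These shifts act as continuous
inputs. The main work is to show that they eventually reach every unit of every
layer independently. The way we apply Ax's theorem is the predimension argument
of Hrushovski and Zilber, see \cite{zilber,kirby}. Reading weights from complex
poles is the idea of \cite{sussmann,fefferman}. A related device, which turns
one real input into several by Kronecker's theorem, is the input splitting of
\cite{vb22}.

Section~\ref{sec:prelim} defines the model and its symmetries, and
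Section~\ref{sec:examples} gives examples. The main results are in
Section~\ref{sec:main} and their statistical consequences in
Section~\ref{sec:appli}. The proofs of the auxiliary results are collected in
Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Formal definition of the model}
Let $\sigma(u)=1/(1+\e^{-u})$. Functions and products of vectors are taken
coordinatewise, and $y_{s:t}=(y_s,\dots,y_t)$. Let $\Y$ be a separable metric
space and $G$ a probability kernel from $\R^p$ to $\Y$.

\begin{definition}[LSTM-ODM]\label{def:model}
A \emph{parameter} $\theta$ of depth $L$ and widths $n_1,\dots,n_L$ consists of
$U^\ell\in\R^{4n_\ell\times n_\ell}$ for $1\le\ell\le L$, of
$V^\ell\in\R^{4n_\ell\times n_{\ell-1}}$ and $b^\ell\in\R^{4n_\ell}$ for
$2\le\ell\le L$, of a continuous \emph{embedding} $E:\Y\to\R^{4n_1}$, and of
$C\in\R^{p\times n_L}$ and $d\in\R^p$. The \emph{state}
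$Z_t=(h^\ell_t,c^\ell_t)_{\ell\le L}$ lies in $\Z=\prod_\ell\R^{2n_\ell}$. The
\emph{gates} $a^\ell_t=(\gf^\ell_t,\gi^\ell_t,\gc^\ell_t,\go^\ell_t)\in
(\R^{n_\ell})^4$ and the states satisfy
\begin{equation}\label{eq:lstm}
\begin{split}
&a^1_t=U^1h^1_{t-1}+E(Y_t),\qquad
a^\ell_t=U^\ell h^\ell_{t-1}+V^\ell h^{\ell-1}_t+b^\ell\quad(\ell\ge2),\\
&c^\ell_t=\sigma(\gf^\ell_t)\,c^\ell_{t-1}+\sigma(\gi^\ell_t)\tanh(\gc^\ell_t/2),
\qquad h^\ell_t=\sigma(\go^\ell_t)\tanh(c^\ell_t).
\end{split}
\end{equation}
Given $(Z_s,Y_s)_{s\le t}$, the observation $Y_{t+1}$ has law
$G(Ch^L_t+d;\cdot)$.
\end{definition}

This is the standard stacked LSTM. The factor $1/2$ only rescales some weights,
and gives $\tanh(\gc/2)=2\sigma(\gc)-1$. We call the computation of
$(a^\ell_t,c^\ell_t,h^\ell_t)$ the \emph{cell} $(\ell,t)$. A second subscript,
as in $h^\ell_{t,k}$, denotes a unit, and $U^\ell_\go,V^\ell_\go$ are the rows
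that produce $\go^\ell_t$. We assume the following throughout.
\begin{enumerate}[label=(\textsf{A}-\arabic*)]
\item\label{A1} The map $x\mapsto G(x;\cdot)$ is one-to-one, and each
$G(x;\cdot)$ has full support.
\end{enumerate}

\subsection{Iterations of the link function}
Write \eqref{eq:lstm} as $Z_t=\Psi^\theta_{Y_t}(Z_{t-1})$. For a finite word
$\bv$ over $\Y$, let $\Psi^\theta_\bv(z)$ be the state reached from $z$ after
reading $\bv$, and let $x^\theta_\bv(z)$ be the \emph{prediction} $Ch^L+d$ at
that state. Let $\PP^\theta_z$ be the law of $(Y_t)_{t\ge1}$ when $Z_0=z$. Then
\begin{equation}\label{eq:law}
\PP^\theta_z=\PP^{\theta'}_{z'}\quad\Longleftrightarrow\quad
x^\theta_\bv(z)=x^{\theta'}_\bv(z')\ \text{ for all words }\bv.
\end{equation}
Indeed, by \ref{A1}, equal laws give equal predictions after almost every word
of each length. These words are dense and the predictions are continuous in the
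word. The converse is clear.

Along a sequence that takes finitely many values, the states are bounded: since
$|h^\ell_{t,k}|\le1$ for $t\ge1$, the gates are bounded and
$\sigma(\gf^\ell_{t,k})$ stays away from $1$. Let $\Pi z=(h^1,c^1)$. This first
layer evolves independently of the others.

\begin{definition}[Active sequence]
A sequence $(y_t)_{t\ge1}$ in $\Y$ is \emph{active} for $(\theta,z)$ if it takes
finitely many values and $\{\Pi\Psi^\theta_{y_{1:t}}(z):t\ge0\}$ is infinite.
\end{definition}

\subsection{Symmetries and regular parameters}
Let $\cG$ be the finite group of tuples $P=(P_1,\dots,P_L)$ of signed
permutation matrices of sizes $n_1,\dots,n_L$. Let $|P_\ell|$ be the underlying
permutation and $\hat P_\ell=\mathrm{diag}(|P_\ell|,|P_\ell|,P_\ell,|P_\ell|)$.
Define $Pz=(P_\ell h^\ell,P_\ell c^\ell)_\ell$, and let $P\theta$ have components
\[
\hat P_\ell U^\ell P_\ell^{-1},\quad \hat P_\ell V^\ell P_{\ell-1}^{-1},\quad
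\hat P_\ell b^\ell,\quad \hat P_1E,\quad CP_L^{-1},\quad d.
\]
As $\tanh$ is odd, $\PP^{P\theta}_{Pz}=\PP^\theta_z$. We call $\theta$
\emph{regular} if the following conditions hold.
\begin{enumerate}[label=(\textsf{L}-\arabic*)]
\item\label{L1} For all $\ell$, we have $n_\ell\ge2$, and $\det(RU^\ell)\ne0$
for every $R\in\{-1,0,1\}^{n_\ell\times4n_\ell}$ of rank $n_\ell$.
\item\label{L2} No nontrivial combination, with coefficients in $\{-1,0,1\}$, of
the entries of $U^1,\dots,U^L,V^2,\dots,V^L$ vanishes.
\item\label{L3} The columns of $C$ are nonzero and pairwise distinct up to sign.
\end{enumerate}
By \ref{L1}, $U^\ell_\go$ is invertible and no two rows of $U^\ell$ are
proportional. The next lemma shows that our hypotheses are typical.

\begin{lemma}\label{lem:generic}
Fix $L$ and widths $n_\ell\ge2$.
\begin{enumerate}[(i)]
\item The parameters that are not regular lie in the zero set of a nonzero
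polynomial in the entries of $U^\ell$, $V^\ell$ and $C$.
\item Fix $z$ and a sequence taking finitely many values. It is active for
Lebesgue almost every choice of $U^1$ and of $E$ at these values.
\item If $\Y$ is finite and $\{\Pi\Psi^\theta_\bv(z):\bv\text{ a word}\}$ is
infinite, an active sequence exists.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), note that $\det(RU)\ne0$ at $U=R^\top$. For (ii), equality of the first
layer at two given times is an analytic condition on the parameters. It fails
for $U^1=0$ and a suitable constant $E$, since $c^1_{t,1}$ is then strictly
monotone in $t$. Assertion (iii) is K\"onig's lemma.
\end{proof}

\section{Examples}\label{sec:examples}

\noindent\textbf{Language models and categorical series.} Take
$\Y=\{0,\dots,p\}$ and the softmax kernel $G(x;\{y\})\propto\e^{x_y}$, with the
normalization $x_0=0$. The vector $E(y)$ is the embedding of the token $y$ after
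multiplication by the input matrix and addition of the bias. The case $p=1$ is a
binary time series.

\noindent\textbf{Counts.} Take $\Y=\{0,1,2,\dots\}$ and, for instance,
$E(y)=b^1+V^1\log(1+y)$. The kernel may be Poisson with mean $\e^x$. It may also
be negative binomial with mean $\log(1+\e^{x_1})$ and dispersion
$\log(1+\e^{x_2})$, as in DeepAR \cite{salinas} without covariates.

\noindent\textbf{Volatility.} Take $\Y=\R$, $E(y)=b^1+V^1y^2$, and let
$G(x;\cdot)$ be the centered normal law with variance $\e^x$. This is an LSTM
counterpart of the GARCH model.

Assumption \ref{A1} holds in all these cases.

\section{Main results}\label{sec:main}

We use four known results. Let $\cO$ be the ring of real analytic functions on
$J=(-1,1)$.
\begin{enumerate}[label=(\textsf{F}-\arabic*)]
\item\label{F1} If $u_1,\dots,u_r\in\cO$, $r\ge1$, are $\Q$-linearly independent
modulo constants, then $\trdeg_\R\R(u_1,\dots,u_r,\e^{u_1},\dots,\e^{u_r})\ge
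r+1$ \cite[Theorem~3]{ax}.
\item\label{F2} The ring of real analytic functions near a closed box of $\R^m$
is Noetherian \cite{frisch}. Hence any family of analytic maps has the same
common zeros in the box as some finite subfamily.
\item\label{F3} A bounded semianalytic subset of $\R^m$ is a finite union of
connected analytic submanifolds (\L ojasiewicz, see \cite[Section~2]{bm}).
\item\label{F4} If $\beta_j\ne0$ and the pairs $(\alpha_j,\beta_j)\in\R^2$ are
distinct up to sign, the functions $1$ and $\tau\mapsto\tanh(\alpha_j+\beta_j\tau)$
are linearly independent \cite{sussmann}.
\end{enumerate}

\subsection{General setting}
The two results of this subsection do not depend on the particular form of
\eqref{eq:lstm}. The first turns identities along a sequence into identities
along an arc. It is proved in Section~\ref{sec:proof-arc}.

\begin{lemma}\label{lem:arc}
Let $(y_t)$ be active for $(\theta,z)$ and put $z_t=\Psi^\theta_{y_{1:t}}(z)$.
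Let $(\zeta_t)$ be a bounded sequence in a semianalytic set $\Omega\subset\R^m$.
For each word $\bv$, let $\Phi_\bv$ be an analytic map on $\Z\times\R^m$, and
suppose that $\Phi_{y_{t+1:t+T}}(z_t,\zeta_t)=0$ for all $t,T\ge0$. Then there
are a sequence $(w_t)$ taking finitely many values and an analytic arc
$s\mapsto(z(s),\zeta(s))$ from $J$ to $\Z\times\Omega$ such that, for all $T$,
\begin{enumerate}[(a)]
\item the map $s\mapsto\Pi\Psi^\theta_{w_{1:T}}(z(s))$ is not constant;
\item the map $\Phi_{w_{1:T}}$ vanishes on the arc.
\end{enumerate}
If $\Phi_\bv(z_t,\zeta_t)=0$ for all $t$ and all $\bv$, the arc can be chosen so
that every $\Phi_\bv$ vanishes on it.
\end{lemma}

The second result, proved in Section~\ref{sec:proof-shift}, provides the
substitute for continuous inputs.

\begin{proposition}\label{prop:shift}
Let $S\subset\cO$ be finite. There are an $\R$-algebra $\cE\subset\cO$, stable
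under $\exp$, $\sigma$ and $\tanh$, and a $\Q$-subspace $A$ with
$\R\cup S\subset A\subset\cE$ and $\dim_\Q(A/\R)<\infty$, with the following
property. For every $\Q$-linear form $\lambda:\cE\to\R$ vanishing on $A$, there
is an automorphism $T_\lambda$ of the fraction field of $\cE$ that fixes each
element of $A$ and satisfies
\[
T_\lambda(\e^u)=\e^{u+\lambda(u)}\qquad\text{for all }u\in\cE.
\]
\end{proposition}

Thus $T_\lambda\sigma(u)=\sigma(u+\lambda(u))$, and likewise for $\tanh$. The
argument $u$ is only shifted by a constant: $T_\lambda$ is not applied to it.
Let $\cA$ be the real span of $A$. It has finite dimension and every $T_\lambda$
fixes it. For a real subspace $B\supset\cA$ of $\cE$, let $K(B)$ be the field
generated by $\cA$ and $\{\e^u:u\in B\}$. If $\lambda$ vanishes on $B$, then
$T_\lambda$ fixes $K(B)$. We shall also use the following observation.
\begin{equation}\label{eq:rigid}
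\parbox{0.84\textwidth}{If $\sigma(u)\tanh(v)$ is fixed by $T_{\tau\lambda}$ for
all $\tau\in\R$, then $\lambda(v)=0$, and $\lambda(u)=0$ unless $v=0$.}
\end{equation}
Indeed $\sigma(u(s)+\tau\lambda(u))\tanh(v(s)+\tau\lambda(v))$ changes sign with
$\tau$ if $\lambda(v)\neq0$, and $\sigma$ is one-to-one.

\subsection{LSTM setting}
We say that $\theta'$ is \emph{no wider} than $\theta$ if it has the same depth
and $n'_\ell\le n_\ell$ for all $\ell$.

\begin{theorem}\label{thm:main}
Let $\theta$ be regular and let $(y_t)$ be active for $(\theta,z)$. Let
$\theta'$ be any parameter no wider than $\theta$, and $z'$ any state for
$\theta'$.
\begin{enumerate}[(i)]
\item If $x^\theta_{y_{1:t}}(z)=x^{\theta'}_{y_{1:t}}(z')$ for all $t$, then the
widths are equal and, for some $P\in\cG$, the parameters $\theta'$ and $P\theta$
have the same components except possibly for the embedding.
\item If $\PP^\theta_z=\PP^{\theta'}_{z'}$, then $\theta'\in\cG\theta$.
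\end{enumerate}
In particular, when $z=0$, we have $\PP^{\theta'}_0=\PP^\theta_0$ if and only if
$\theta'\in\cG\theta$.
\end{theorem}

Given a perturbation $(\delta\theta,\delta z)$, let $\delta x_\bv$ be the
derivative of $x^{\theta+\varepsilon\delta\theta}_\bv(z+\varepsilon\delta z)$ at
$\varepsilon=0$.

\begin{theorem}\label{thm:first}
Let $\theta$ be regular and let $(y_t)$ be active for $(\theta,z)$. If
$\delta x_{y_{1:t}}=0$ for all $t$, then all components of $\delta\theta$ vanish
except possibly $\delta E$. If $\delta x_\bv=0$ for all words $\bv$, then
$\delta\theta=0$.
\end{theorem}

\begin{remark}
Three comments on the hypotheses are in order.
\begin{enumerate}[(1)]
\item The active sequence cannot be dispensed with. If $z=0$ and the $\gc$-part
of $E$ vanishes, the first layer stays at $0$ and $U^1$ has no effect. The
restriction on widths is needed too, since idle units can always be added.
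\item No condition is imposed on $\theta'$, and no stability or richness
condition on $\theta$ or $(y_t)$. By Lemma~\ref{lem:generic}, the predictions
along a constant sequence identify almost every network, embedding aside.
\item Regularity holds on a dense open set, and so for a dense set of rational
weights. We do not claim that it is necessary. In particular \ref{L2} excludes
sparse matrices and large networks stored with a fixed number of digits.
\end{enumerate}
\end{remark}

Both theorems rest on the next proposition, proved in
Section~\ref{sec:proof-indep}. Start the network from an analytic arc $z(\cdot)$
with coordinates in $S$, and let it read a sequence $(w_t)$. All its gates and
states then belong to $\cE$. We call the family
$(h^\ell_{t,k},c^\ell_{t,k})$, $t\ge1$, the \emph{state functions}.

\begin{proposition}\label{prop:indep}
Let $\theta$ be regular. Suppose that $(w_t)$ takes finitely many values and
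satisfies Assertion~(a) of Lemma~\ref{lem:arc}. Then only finitely many state
functions occur in real linear relations modulo $\cA$ among the state functions.
Moreover there is $T_0$ such that this remains true if $(w_t)$ is changed
arbitrarily after time $T_0$.
\end{proposition}

Consequently, every state function $q$ of large enough time has a \emph{dual
form}: a real linear form $\lambda_q$ on $\cE$ that equals $1$ at $q$ and
vanishes on $\cA$ and on all other state functions.

Dual forms reduce the problem to networks with one layer and real inputs. These
are handled by the following lemma, proved in Section~\ref{sec:proof-shallow}.

\begin{lemma}\label{lem:shallow}
Let $u_k,v_k$, $k\le n$, be affine functions on $\R^m$ whose $2n$ linear parts
are linearly independent. Let $u'_j,v'_j$, $j\le n'$, be arbitrary affine
functions, with $n'\le n$. Let $M_k\ne0$ and $M'_j$ be vectors such that
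\[
\sum_{k\le n}M_k\,\sigma(u_k)\tanh(v_k)-\sum_{j\le n'}M'_j\,\sigma(u'_j)\tanh(v'_j)
\]
is constant. Then $n'=n$ and, after reordering, $u'_k=u_k$, $v'_k=\epsilon_kv_k$
and $M'_k=\epsilon_kM_k$ for some signs $\epsilon_k$. In particular the constant
is zero.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:law}, the hypothesis of (i) holds in both cases. Apply
Lemma~\ref{lem:arc} with $\zeta_t=\Psi^{\theta'}_{y_{1:t}}(z')$ and
$\Phi_\bv(z,\zeta)=x^\theta_\bv(z)-x^{\theta'}_\bv(\zeta)$, using its last
assertion in case (ii). Let $S$ consist of the coordinates of the arc. We run
both networks from the arc along $(w_t)$, and put primes on the functions
computed by $\theta'$. Below, $t$ is any large enough time.

\smallskip\noindent\textbf{Step 1: the states coincide.} We go down the layers.
Suppose that
\begin{equation}\label{eq:down}
Mh^\ell_t+Nh^{\ell+1}_{t-1}-M'h'^\ell_t\quad\text{is constant},
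\end{equation}
where the matrices do not depend on $t$ and the columns of $M$ are nonzero and
distinct up to sign. For $\ell=L$ this holds with $M=C$, $M'=C'$ and no term in
$N$.

Let $\lambda$ range over the span of the dual forms of the coordinates of
$h^\ell_{t-1}$, $c^\ell_t$, $h^{\ell+1}_{t-2}$ and $c^{\ell+1}_{t-1}$, omitting
the last two if $\ell=L$. We have
\[
\lambda(\go^\ell_t)=U^\ell_\go\lambda(h^\ell_{t-1}),\qquad
\lambda(\go^{\ell+1}_{t-1})=U^{\ell+1}_\go\lambda(h^{\ell+1}_{t-2})
+V^{\ell+1}_\go\lambda(h^\ell_{t-1}).
\]
So the values of $\lambda$ at the coordinates of
$\go^\ell_t,c^\ell_t,\go^{\ell+1}_{t-1},c^{\ell+1}_{t-1}$ are independent linear
functions of $\lambda$. Apply $T_\lambda$ to \eqref{eq:down} and evaluate at
$s\in J$. This gives an identity in $\lambda$ as in Lemma~\ref{lem:shallow}. The
first sum has one term for each column of $M$ and each nonzero column of $N$,
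and the second has $n'_\ell\le n_\ell$ terms.

Hence $n'_\ell=n_\ell$, $N=0$, and the units are matched by a signed permutation.
This signed permutation is determined by $M$ and $M'$, so it depends neither on
$s$ nor on $t$. Undo it on layer $\ell$ of $\theta'$. Taking $\lambda=0$, we get
\[
M'=M,\qquad \go'^\ell_t=\go^\ell_t,\qquad c'^\ell_t=c^\ell_t,\qquad
h'^\ell_t=h^\ell_t.
\]
If $\ell\ge2$, the equality $\go'^\ell_t=\go^\ell_t$ is \eqref{eq:down} for layer
$\ell-1$, with $M=V^\ell_\go$, $M'=V'^\ell_\go$ and $N=U^\ell_\go-U'^\ell_\go$.
The condition on $M$ follows from \ref{L2}. By induction all layers are matched.
We also have $C'=C$, and then $d'=d$.

\smallskip\noindent\textbf{Step 2: the weights coincide.} In both networks, the
gates of the cell $(\ell,t)$ are now affine functions of
$\xi_t=(h^\ell_{t-1},h^{\ell-1}_t)$, or of $\xi_t=h^1_{t-1}$ if $\ell=1$. Write
$\gf(\xi),\gi(\xi),\gc(\xi),\go(\xi)$ for these affine functions at unit $k$. The
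coordinates of $\xi_t$ are independent modulo constants, so $\go'=\go$.

Let $\lambda$ range over the span of the dual forms of the coordinates of
$\xi_t$. It vanishes on the earlier gates of layer $\ell$, so $T_\lambda$ fixes
$c^\ell_{t-1}=c'^\ell_{t-1}$. Applying $T_\lambda$ to $c'^\ell_{t,k}=c^\ell_{t,k}$
gives, for every real vector $\xi$ and every value $\gamma$ of the function
$c^\ell_{t-1,k}$,
\[
\sigma(\gf(\xi))\gamma+\sigma(\gi(\xi))\tanh(\gc(\xi)/2)
=\sigma(\gf'(\xi))\gamma+\sigma(\gi'(\xi))\tanh(\gc'(\xi)/2).
\]
The function $c^\ell_{t-1,k}$ is not constant, so $\gf'=\gf$. Then
Lemma~\ref{lem:shallow} with $n=1$ gives $\gi'=\gi$ and $\gc'=\gc$. Thus the two
networks have the same $U^\ell,V^\ell,b^\ell$, and $E'(w_t)=E(w_t)$. This proves
(i).

In case (ii), let $y\in\Y$ and replace $w_t$ by $y$ for all $t>T_0$. The
predictions still agree on the arc and Proposition~\ref{prop:indep} still
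applies. The argument produces the same signed permutations, since they are
determined by the weights. Hence $E'(y)=E(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
Let $\delta z_t$ be the derivative of the state after $y_{1:t}$. Apply
Lemma~\ref{lem:arc} with $\zeta_t=(\delta z_t,1)/(1+|\delta z_t|)$ and
$\Omega=\{(\eta,\rho):\rho>0\}$, where $\Phi_\bv(z,\eta,\rho)$ is the derivative
of $x^\theta_\bv(z)$ in the direction $(\rho\,\delta\theta,\eta)$. Let $S$ consist
of the coordinates of $z(\cdot)$ and of $\eta(\cdot)/\rho(\cdot)$. Differentiate
\eqref{eq:lstm} along $(w_t)$ in the direction $(\delta\theta,\eta/\rho)$. The
resulting functions $\delta a^\ell_t,\delta c^\ell_t,\delta h^\ell_t$ lie in
$\cE$.

Note that $\delta a^\ell_t$ is a polynomial in $S$ and in the functions
$\sigma(a^j_r)$ and $\tanh(c^j_r)$ with $j\le\ell$, $r\le t$ and
$(j,r)\ne(\ell,t)$. The function $\delta c^\ell_t$ involves $\sigma(a^\ell_t)$ in
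addition. Let $t$ be large, and suppose that
\begin{equation}\label{eq:down1}
M\,\delta h^\ell_t+\delta M\,h^\ell_t+Nh^{\ell+1}_{t-1}\quad\text{is constant},
\end{equation}
where $M$ has nonzero columns $M_k$. For $\ell=L$ this holds with $M=C$ and no
term in $N$.

Write $\go,c$ for $\go^\ell_{t,k},c^\ell_{t,k}$, and let $\dot\sigma$ be the
derivative of $\sigma$. The form $\tau\lambda_c$ shifts the argument of
$\tanh(c)$ and no other argument. Hence
\[
M_k\,\sigma(\go)\,\delta c\,\bigl(1-\tanh^2(c+\tau)\bigr)
+\bigl(M_k\,\dot\sigma(\go)\,\delta\go+\delta M_k\,\sigma(\go)\bigr)\tanh(c+\tau)
\]
does not depend on $\tau$. It follows that $\delta c=0$ and
$M_k(1-\sigma(\go))\delta\go+\delta M_k=0$. The dual form of $h^\ell_{t-1,1}$
shifts $\go$, by \ref{L2}, and its automorphisms fix $\delta\go$. So
$\delta\go=0$ and $\delta M_k=0$.

We have shown that $\delta\go^\ell_t$, $\delta c^\ell_t$ and $\delta h^\ell_t$
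vanish for large $t$. If $\ell\ge2$, the equation $\delta\go^\ell_t=0$ is
\eqref{eq:down1} for layer $\ell-1$, with $M=V^\ell_\go$ and
$N=\delta U^\ell_\go$. By induction these functions vanish in all layers. Also
$\delta C=0$, and then $\delta d=0$.

At unit $k$ of the cell $(\ell,t)$, the equation $\delta c^\ell_{t,k}=0$ now reads
\[
\dot\sigma(\gf)\,c^\ell_{t-1,k}\,\delta\gf+\dot\sigma(\gi)\tanh(\gc/2)\,\delta\gi
+2\sigma(\gi)\dot\sigma(\gc)\,\delta\gc=0.
\]
Apply $T_\lambda$ with $\lambda$ in the span of the dual forms of $h^\ell_{t-1}$.
It fixes $c^\ell_{t-1}$ and $\delta a^\ell_t$, and it shifts $\gf,\gi,\gc$ by
three pairwise non-proportional linear functions of $\lambda$. Evaluate at $s$
and continue to complex $\lambda$. Unless its coefficient vanishes, each term has
a double pole along a hyperplane where the other two have at most simple poles.
As $c^\ell_{t-1,k}\ne0$, we obtain $\delta a^\ell_t=0$.

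Finally, $\delta a^\ell_t=\delta U^\ell h^\ell_{t-1}+\delta V^\ell h^{\ell-1}_t
+\delta b^\ell$ for $\ell\ge2$, and
$\delta a^1_t=\delta U^1h^1_{t-1}+\delta E(w_t)$. By
Proposition~\ref{prop:indep} all these coefficients vanish. For the second
assertion, use the last part of Lemma~\ref{lem:arc} and change $(w_t)$ after time
$T_0$ as in the previous proof.
\end{proof}

\section{Applications}\label{sec:appli}

\subsection{Stationary models}
A stationary solution $(Z_t,Y_t)_{t\in\mathbb Z}$ of Definition~\ref{def:model}
is \emph{invertible} if $Z_0$ is a measurable function of $(Y_t)_{t\le0}$. This
is the setting of \cite{drs21}. The following result applies to all the examples
of Section~\ref{sec:examples}.

\begin{corollary}\label{cor:stat}
Let $\theta$ be regular and $\theta'$ no wider than $\theta$. Suppose that they
have invertible stationary solutions with the same law for
$(Y_t)_{t\in\mathbb Z}$. Suppose also that, with positive probability,
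$(\theta,Z_0)$ has an active sequence. Then $\theta'\in\cG\theta$.
\end{corollary}
\begin{proof}
Given $(Y_t)_{t\le0}$, the law of $(Y_t)_{t\ge1}$ is almost surely equal both to
$\PP^\theta_{Z_0}$ and to $\PP^{\theta'}_{Z'_0}$. Apply
Theorem~\ref{thm:main}(ii).
\end{proof}

If $\Y$ is finite and the solution is ergodic, the last hypothesis holds as soon
as the law of $\Pi Z_0$ has infinite support. This follows from the ergodic
theorem and Lemma~\ref{lem:generic}(iii). Stationary solutions that are not
invertible are not covered by the corollary.

\subsection{Maximum likelihood on a finite alphabet}
Let $\Y$ be finite and $G$ the softmax kernel. Fix the depth and the widths, so
that $\theta$ is a Euclidean parameter. Let $\Theta$ be compact and
$\cG$-invariant, and let $\ths$ be a regular interior point of $\Theta$.
Likelihoods are computed from the state $0$, and $\PP^\theta_{0,N}$ is the law of
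$Y_{1:N}$ under $\PP^\theta_0$. We consider independent sentences, for which no
stability is needed, and a single trajectory, for which we assume the following.
\begin{enumerate}[label=(\textsf{A}-\arabic*),start=2]
\item\label{A2} There is a compact convex set $\Z_0\ni0$ that every
$\Psi^\theta_y$, $\theta\in\Theta$, maps into itself. For some $r$, the norm of
the Jacobian of $\Psi^\theta_\bv$ is less than $1$ on $\Z_0$ for all
$\theta\in\Theta$ and all words $\bv$ of length $r$.
\end{enumerate}
This holds if the matrices $U^\ell$ are small enough, the other components being
bounded, because the Jacobian is block triangular with contracting diagonal
blocks when $U^\ell=0$. Under \ref{A2}, every left-infinite sequence $\mathbf u$
defines a state $z^\theta(\mathbf u)=\lim_k\Psi^\theta_{u_{-k:0}}(0)$, with
prediction $x^\theta(\mathbf u)$.

\begin{theorem}\label{thm:mle}
Consider one of the two following situations.
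\begin{enumerate}[(i)]
\item The pair $(\ths,0)$ has an active sequence. Then there are $N$ and $\kappa$
such that
\begin{equation}\label{eq:lip}
\mathrm{dist}(\theta,\cG\ths)\le\kappa\,
\|\PP^\theta_{0,N}-\PP^\ths_{0,N}\|_{\mathrm{TV}}\qquad\text{for all }\theta\in\Theta,
\end{equation}
and we observe $m$ independent words with law $\PP^\ths_{0,N}$.
\item Assumption \ref{A2} holds and $\Pi z^\ths(\cdot)$ takes infinitely many
values. We observe $Y_{1:m}$ from a stationary ergodic solution for $\ths$ with
states in $\Z_0$.
\end{enumerate}
Then the Fisher information $I$ at $\ths$, per word in (i) and per time step in
(ii), is nonsingular. If $\hat\theta_m$ maximizes the likelihood over $\Theta$,
there are random $P^{(m)}\in\cG$ such that $P^{(m)}\hat\theta_m\to\ths$ almost
surely and
\[
\sqrt m\,(P^{(m)}\hat\theta_m-\ths)\Longrightarrow\mathcal N(0,I^{-1}).
\]
\end{theorem}
\begin{proof}
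(i) Consider the analytic maps $\theta\mapsto x^\theta_\bv(0)-x^\ths_\bv(0)$. By
Theorem~\ref{thm:main} their common zero set is $\cG\ths$. By
Theorem~\ref{thm:first} their differentials at $\ths$, and so at every point of
$\cG\ths$, have trivial common kernel. By \ref{F2} and finite dimensionality, the
words of length less than some $N$ suffice for both properties on $\Theta$.
Compactness then bounds $\mathrm{dist}(\theta,\cG\ths)$ by a multiple of
$\max_{|\bv|<N}|x^\theta_\bv(0)-x^\ths_\bv(0)|$.

These predictions are logarithms of ratios of probabilities under
$\PP^\theta_{0,N}$, which are bounded below on $\Theta$. This gives
\eqref{eq:lip}. We thus have a smooth multinomial model that is identifiable
modulo $\cG$ and has nonsingular information, and the classical theory
\cite[Chapter~5]{vdv} applies.

(ii) The limit defining $z^\theta(\mathbf u)$ is uniform and geometric, so it is
continuous in $(\theta,\mathbf u)$. Near $\ths$ the same holds for the first two
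derivatives in $\theta$. Indeed, they solve linear recursions with the same
contracting linear part, whose forcing terms are smooth functions of the
derivatives of lower order. For any $\mathbf u$, the states reachable from
$z^\ths(\mathbf u)$ are dense in the range of $z^\ths$. So
$(\ths,z^\ths(\mathbf u))$ has an active sequence, by
Lemma~\ref{lem:generic}(iii).

Let $\mathbf Y=(Y_t)_{t\le0}$. Then $Z_0=z^\ths(\mathbf Y)$, and $\mathbf Y$ has
full support since the transition probabilities are bounded below. By the ergodic
theorem, the normalized log-likelihood converges uniformly on $\Theta$ to
$\mathbb E\log G(x^\theta(\mathbf Y);\{Y_1\})$. A maximizer of this limit
satisfies $x^\theta=x^\ths$ almost surely, hence everywhere. It lies in
$\cG\ths$ by \eqref{eq:law} and Theorem~\ref{thm:main}. This gives consistency.

We have $I=\mathbb E[(\partial_\theta x^\ths)^\top\Sigma\,\partial_\theta x^\ths]$,
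where $\Sigma$ is the positive definite information matrix of $G$ at
$x^\ths(\mathbf Y)$. If $I\delta\theta=0$, then
$\partial_\theta x^\ths(\mathbf u)\delta\theta=0$ for all $\mathbf u$.
Theorem~\ref{thm:first}, applied with
$\delta z=\partial_\theta z^\ths(\mathbf u)\delta\theta$, gives $\delta\theta=0$.
Up to a bounded error, the score at $\ths$ is a martingale with bounded
stationary ergodic increments. The central limit theorem of \cite{billingsley}
and a Taylor expansion complete the proof.
\end{proof}

The proof gives no bound on $N$ or $\kappa$.

\section{Postponed proofs}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:arc}}\label{sec:proof-arc}
Call a word $\bv$ of length $T$ \emph{good} if the set
$\{\Pi z_{t+T}:y_{t+1:t+T}=\bv\}$ is infinite. Since $(y_t)$ is active, each
length has at least one good word, and only finitely many. A prefix of a good
word is good, because the first layer is autonomous. By K\"onig's lemma, there is
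a sequence $(w_t)$ all of whose prefixes are good.

Take a closed box containing all the points $(z_t,\zeta_t)$. Let $W$ be the set
of points of this box that lie in $\Z\times\Omega$ and at which all the
$\Phi_{w_{1:T}}$ vanish. For the last assertion, use all the $\Phi_\bv$ instead.
By \ref{F2}, finitely many of these maps suffice to define $W$. So $W$ is
semianalytic and, for $T$ large, it contains $(z_t,\zeta_t)$ whenever
$y_{t+1:t+T}=w_{1:T}$. Therefore $H_T(z,\zeta)=\Pi\Psi^\theta_{w_{1:T}}(z)$ takes
infinitely many values on $W$.

By \ref{F3}, $W$ is a finite union of connected analytic manifolds. If $H_T$ is
constant on one of them, so is $H_{T+1}$. Hence on one of them no $H_T$ is
constant. The differential of each $H_T$ is nonzero on a dense open subset of the
tangent bundle of this manifold. By Baire's theorem, some tangent vector lies in
all these subsets. Any analytic arc in the manifold with this tangent vector has
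the required properties. \qed

\subsection{Proof of Proposition~\ref{prop:shift}}\label{sec:proof-shift}
A \emph{tower} is a finite sequence $u_1,\dots,u_m$ in $\cO$ that begins with the
elements of $S$ and satisfies $u_j\in\R(S,\e^{u_1},\dots,\e^{u_{j-1}})$ for all
$j$. The concatenation of two towers is a tower. Let $\cE$ be the set of all
terms of towers and $F=\R(S,\e^u:u\in\cE)$. Every element of $F\cap\cO$ can be
appended to some tower, so $\cE=F\cap\cO$. Thus $\cE$ is an algebra stable under
$\exp$, $\sigma$ and $\tanh$, and its fraction field is $F$.

For a tower, let $A'$ be the $\Q$-span of its terms and the constants, and put
\[
\Delta(A')=\trdeg_\R\R(S,\e^u:u\in A')-\dim_\Q(A'/\R).
\]
This field contains $A'$, so $\Delta(A')\ge0$ by \ref{F1}. Choose a tower that
minimizes $\Delta$. Let $A$ be its span and $F_0=\R(S,\e^u:u\in A)$.

Let $v_1,\dots,v_r\in\cE$ be $\Q$-linearly independent modulo $A$. Extend the
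minimal tower to one that contains them, with span $A'$, and complete them to a
basis $v_1,\dots,v_{r'}$ of $A'/A$. The field $\R(S,\e^u:u\in A')$ is algebraic
over $F_0(\e^{v_1},\dots,\e^{v_{r'}})$. Since $\Delta(A')\ge\Delta(A)$, its
transcendence degree over $F_0$ is at least $r'$. So $\e^{v_1},\dots,\e^{v_r}$
are algebraically independent over $F_0$.

Let $A^c$ be a $\Q$-linear complement of $A$ in $\cE$. Any finite subset of $A^c$
lies in a lattice, so the functions $\e^v$, $v\in A^c$, are linearly independent
over $F_0$. Hence $\e^v\mapsto\e^{\lambda(v)}\e^v$ defines an automorphism of the
$F_0$-algebra that they span. Its extension to the fraction field $F$ is
$T_\lambda$. \qed

\subsection{Proof of Lemma~\ref{lem:shallow}}\label{sec:proof-shallow}
All the functions involved extend meromorphically to $\mathbb C^m$. A \emph{polar
direction} of such a function is a real linear form, up to a nonzero factor,
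such that the function has a pole along one of its complex level hyperplanes. The
first sum has $2n$ polar directions, the linear parts of the $u_k$ and $v_k$.
Those of the second sum are among the linear parts of the $u'_j$ and $v'_j$. So
$n'=n$ and, taking the $u_k,v_k$ as coordinates, each $u'_j$ and each $v'_j$ is a
nonconstant affine function of one coordinate, every coordinate being used once.

The mixed derivative of the first sum in $(u_k,v_k)$ is not zero. So these two
coordinates belong to the same term of the second sum, which we number $k$.
Separating variables and dropping the index, we see that
\[
M\sigma(u)\tanh(v)-M'\sigma(u')\tanh(v')
\]
is constant, with $M'\ne0$. Put $v=0$. If $v'$ were a function of $u$, the
expression would still depend on $u$. Hence $u'$ is a function of $u$ and $v'$ a
function of $v$. For the same reason $v'$ vanishes at $v=0$, so the constant is
zero. Thus $\sigma(u')$ is proportional to $\sigma(u)$, and $\tanh(v')$ to
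$\tanh(v)$. Comparing suprema shows that the factors are $1$ and $\pm1$. \qed

\subsection{Proof of Proposition~\ref{prop:indep}}\label{sec:proof-indep}
We first show that a single shift, once it enters a layer, spreads to all its
units (Lemmas~\ref{lem:step} and~\ref{lem:spread}). We then show that a shift
does enter the first layer (Lemma~\ref{lem:seed}) and each of the others
(Lemma~\ref{lem:upper}). The layer index is omitted when it is fixed.

\begin{lemma}\label{lem:step}
Let $U$ be one of the matrices $U^\ell$, $n=n_\ell$, and $x\in\R^n\setminus\{0\}$.
For $k\le n$, let $\rho_k\in\R^3$ consist of the $\gf$, $\gi$ and $\gc$ entries
of $Ux$ at unit $k$. Given any $\alpha_k\in\R^3$ and $\gamma_k\in\R$, put
\[
\Gamma_k(v)=\gamma_k\,\sigma(\alpha_{k1}+v_1)
+\sigma(\alpha_{k2}+v_2)\bigl(2\sigma(\alpha_{k3}+v_3)-1\bigr),\qquad
\varphi_k(\tau)=\Gamma_k(\tau\rho_k).
\]
Then some $\varphi_k$ is nonconstant and differs from $\pm\varphi_j$ for all
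$j\ne k$. If $x$ is a vector $\be_j$ of the canonical basis, then
$1,\varphi_1,\dots,\varphi_n$ are linearly independent.
\end{lemma}
\begin{proof}
A \emph{short relation} of $\rho\in\R^m$ is a vector $r\in\{-1,0,1\}^m$ with
$r\cdot\rho=0$. Let $Q$ be a polynomial of degree at most one in each of $m$
variables. We claim that, if $Q(\sigma(\alpha+v))$ vanishes on the line
$v\in\R\rho$, then it vanishes at every $v$ orthogonal to all the short relations
of $\rho$. Indeed, after multiplication by $\prod_j(1+\e^{\alpha_j+v_j})$, it
becomes $\sum_Ip_I\exp(\sum_{j\in I}v_j)$, where $I$ ranges over the subsets of
$\{1,\dots,m\}$. Group the sets $I$ by the value of $\sum_{j\in I}\rho_j$. The
$p_I$ sum to zero in each group, and the indicators of two sets in a group differ
by a short relation. The claim follows.

If $x=\be_j$, there is no nonzero short relation, by \ref{L2}. A linear relation
among $1,\varphi_1,\dots,\varphi_n$ then holds among
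$1,\Gamma_1,\dots,\Gamma_n$ in separate variables, so it is trivial.

Now let $x\neq0$ be arbitrary. If $\varphi_k$ is constant, the claim shows that
$\rho_k$ has a nonzero short relation. If $\varphi_k=\pm\varphi_j$ with $j\ne k$,
the short relations of $(\rho_k,\rho_j)$ span a space of dimension at least two.
Otherwise $\Gamma_k(v)=\pm\Gamma_j(v')$ on a subspace $\{r\cdot v+r'\cdot v'=0\}$.
Then $\Gamma_j$ is constant if $r'=0$, and $\Gamma_k$ is a function of $r\cdot v$
if $r'\ne0$. Both are impossible: $\partial_3\Gamma_k$ never vanishes, whereas
$\partial_2\Gamma_k$ vanishes at some points but not at all, and likewise for
$\Gamma_j$.

If three of the functions agree up to sign, the three spaces of relations
attached to the pairs have a sum of dimension at least three. Otherwise they
would coincide, although their supports have no unit in common.

Suppose that the first assertion fails. The units then split into singletons with
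constant $\varphi_k$, and pairs and triples whose functions agree up to sign. A
group of $m$ units supports $m$ independent short relations of $Ux$. This gives
$R\in\{-1,0,1\}^{n\times4n}$ of rank $n$ with $RUx=0$, contrary to \ref{L1}.
\end{proof}

\begin{lemma}\label{lem:spread}
Fix a layer. Let $B$ be a real subspace of $\cE$ with $\cA\subset B\subset K(B)$
that contains the coordinates of $a_t-Uh_{t-1}$ for all $t$. Then either all the
state functions of this layer lie in $B$, or only finitely many of them occur in
linear relations modulo $B$.
\end{lemma}
\begin{proof}
Spans are real and are taken over coordinates. Put
\[
B_t=B+\Span(h_0,\dots,h_{t-1},c_0,\dots,c_t),\qquad B_t^+=B_t+\Span(h_t),
\]
so that $B_0^+=B$. The gates up to time $t$ lie in $B_t$, and those at time $t+1$
lie in $B_t^+$. Hence
\begin{equation}\label{eq:incl}
B_t^+\subset K(B_t),\qquad B_{t+1}\subset K(B_t^+).
\end{equation}
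Let $D_t\subset\R^n$ be the space of vectors $\lambda(h_t)$, where $\lambda$ is
real linear and vanishes on $B_t$.

Suppose that $D_t=\{0\}$ for all $t$, that is, $B_t^+=B_t$. If $B_t^+=B$, then
$h_{t+1}$ has its coordinates in $B_{t+1}\subset K(B)$. By \eqref{eq:rigid}, those
of $c_{t+1}$ lie in $B$, so $B_{t+1}^+=B$. This is the first alternative.

Otherwise take $x=\lambda(h_t)\in D_t\setminus\{0\}$. By \eqref{eq:incl},
$T_{\tau\lambda}$ fixes $B_t^+$. The values of $T_{\tau\lambda}c_{t+1,k}$ at
$s=0$ are functions $\varphi_k(\tau)$ as in Lemma~\ref{lem:step}. So there is $k$
such that
\begin{equation}\label{eq:single}
c_{t+1,k}\notin B_t^+\qquad\text{and}\qquad c_{t+1,k}\ne\pm c_{t+1,j}\ \text{ for all }j\ne k.
\end{equation}
We claim that \eqref{eq:single} implies $\be_k\in D_{t+1}$. By duality, it is
enough to show that $\sum_j\beta_jh_{t+1,j}\in B_{t+1}$ implies $\beta_k=0$. Take a
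real linear $\mu$ that vanishes on $B_t^+$ and equals $1$ at $c_{t+1,k}$. It
vanishes on $\go_{t+1}$, and $T_{\tau\mu}$ fixes $B_{t+1}$ by \eqref{eq:incl}.
Hence
\[
\sum_j\beta_j\,\sigma(\go_{t+1,j}(s))\tanh\bigl(c_{t+1,j}(s)+\tau\mu(c_{t+1,j})\bigr)
\]
does not depend on $\tau$. Choose $s$ such that $c_{t+1,k}(s)\ne\pm c_{t+1,j}(s)$
for all $j\ne k$. Then \ref{F4} gives $\beta_k=0$.

Now repeat the argument at time $t+1$ with $x=\be_k$. By the last assertion of
Lemma~\ref{lem:step}, the coordinates of $c_{t+2}$ are independent modulo
$B_{t+1}^+$. So \eqref{eq:single} holds at that time for every unit, and
$D_{t+2}=\R^n$. By induction, for all $r\ge t+2$, the coordinates of $c_r$ are
independent modulo $B_{r-1}^+$ and those of $h_r$ are independent modulo $B_r$.
This gives the second alternative.
\end{proof}

\begin{lemma}\label{lem:seed}
The state functions of the first layer do not all lie in $\cA$.
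\end{lemma}
\begin{proof}
Suppose that they do. The gates then lie in $\cA$ as well. For each $s$, their
values and those of the states are bounded in $t$. As $\cA$ has finite dimension,
all the triples $(\go_{t,k},c_{t,k},h_{t,k})$ lie in one closed box of $\cA^3$.
Let $W$ be the set of $(u,v,\eta)$ in this box with $\eta=\sigma(u)\tanh(v)$ and
$v\ne0$. By \ref{F2} and \ref{F3}, $W$ has finitely many connected components.

On $W$, the function $\eta$ is fixed by $T_\lambda$ for every $\Q$-linear
$\lambda$ vanishing on $A$. So $u,v\in A$, by \eqref{eq:rigid}. The class of
$(u,v)$ modulo constants is therefore a continuous function on $W$ with values in
the countable set $(A/\R)^2$. It is constant on each component, so it takes
finitely many values. Hence there are times $t<t'$ such that, for every $k$,
either $c_{t,k}=c_{t',k}=0$, or both $c_{t',k}-c_{t,k}$ and
$\go_{t',k}-\go_{t,k}$ are constant.

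Let $A'$ be the $\Q$-span of the constants and of the coordinates of $a_r$ and
$c_r$ for $t<r\le t'$. Let $K'=\R(\e^u:u\in A')$. This field contains the
coordinates of $h_r$ for $t<r\le t'$ and, by the choice of $t$ and $t'$, also for
$r=t$. So it contains those of $a_r$ for $t<r\le t'$. Iterating \eqref{eq:lstm}
gives
\[
c_{t',k}-\pi_k\,c_{t,k}\in K',\qquad\text{where}\quad
\pi_k=\prod_{t<r\le t'}\sigma(\gf_{r,k})\in K'\setminus\{1\}.
\]
Since $c_{t',k}-c_{t,k}$ is constant, we get $c_{t,k}\in K'$, and then
$c_{r,k}\in K'$ for $t<r\le t'$. Thus $A'\subset K'$. But
$\trdeg_\R K'\le\dim_\Q(A'/\R)$, so \ref{F1} forces $A'=\R$. The first layer is
then constant at time $t'$, contrary to Assertion~(a) of Lemma~\ref{lem:arc}.
\end{proof}

\begin{lemma}\label{lem:upper}
Let $\ell\ge2$, and call \emph{lower} the layers $j<\ell$. Suppose that only
finitely many lower state functions occur in linear relations modulo $\cA$ among
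the lower state functions. Let $B$ be their span together with $\cA$. Then the
coordinates of the $h^\ell_t$ do not all lie in $B$.
\end{lemma}
\begin{proof}
Give the cell $(j,t)$, its gates and its states the \emph{rank} $j+t$. Gates of
rank $r$ are affine in the $h$'s of rank $r-1$. Choose $r_0>L$ such that every
lower state function of rank at least $r_0$ has a dual form, relative to the
lower layers. Call \emph{late} the lower gates and state functions of rank
greater than $r_0$. Let $B^\circ$ be the span of $\cA$ and of the lower state
functions that are not late. Let $\Lambda$ be the span of the dual forms of the
late state functions and of the lower $h$'s of rank $r_0$.

For $\lambda\in\Lambda$, the automorphism $T_\lambda$ fixes $B^\circ$. Moreover,
the values of $\lambda$ at the late gates and at the late $c$'s are nonzero and
pairwise non-proportional linear functions of $\lambda$. For gates of the same
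cell this follows from \ref{L1}. Gates of different ranks involve different
$h$'s. Of two cells of the same rank, only the higher involves the $h$'s of its
own layer.

\smallskip\noindent\textbf{Step 1.} We show that if $u,v\in\cE$ and
$\eta=\sigma(u)\tanh(v)\in B\setminus B^\circ$, then $\eta=\pm h^j_{t,k}$ and
$u=\go^j_{t,k}$ for some late $h^j_{t,k}$.

Write $\eta=\beta+\sum_q\alpha_qq$, with $\beta\in B^\circ$, finitely many late
state functions $q$, and all $\alpha_q\ne0$. Apply $T_\lambda$, with $\lambda$ in a
large finite-dimensional subspace of $\Lambda$. Evaluate at a point $s$ at which
no lower $c$ of rank at least $r_0$ vanishes, which excludes countably many $s$.
As a function of $\lambda$, the left-hand side has at most two polar directions.

On the right-hand side, a term $h^j_{t,k}$ is singular only in the directions of
$\go^j_{t,k}$ and $c^j_{t,k}$. A term $c^j_{t,k}$ is singular only in the
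directions of the gates $\gf,\gi,\gc$ of its own unit up to time $t$. Suppose
that some $c^j_{t,k}$ occurs, and take $t$ maximal for this unit. Its three gates
at time $t$ occur in no other term. The corresponding residues are nonzero
multiples of the images under $T_\lambda$ of $c^j_{t-1,k}$,
$\tanh(\gc^j_{t,k}/2)$ and $\sigma(\gi^j_{t,k})$. None of them vanishes
identically on its polar hyperplane. For the last two this follows from
non-proportionality. The first is nonzero at $\lambda=0$ and does not depend on
the variables that define the hyperplane. We would thus have three polar
directions, which is impossible.

So only $h$'s occur. Each gives two polar directions of its own, so exactly one
occurs. Lemma~\ref{lem:shallow} now gives the claim at $s$, and the claim follows
by continuity.

\smallskip\noindent\textbf{Step 2.} Suppose that the coordinates of all the
$h^\ell_t$ lie in $B$. Let $t$ be large and let $\lambda$ be the dual form of
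$h^{\ell-1}_{t,1}$. By Step~1, $\epsilon=\lambda(h^\ell_{t-1})$ has entries in
$\{-1,0,1\}$. By \ref{L2}, no entry of
\[
\lambda(a^\ell_t)=U^\ell\epsilon+V^\ell\be_1
\]
is zero or equal to an entry of some $U^j$ or $V^j$ with $j<\ell$. But the value
of $\lambda$ at a lower gate is zero or such an entry. So $\go^\ell_{t,k}$ is not a
lower gate, and Step~1 gives $h^\ell_{t,k}\in B^\circ$.

Thus $h^\ell_{t,k}$ is fixed by every $T_{\tau\lambda}$, although
$\lambda(\go^\ell_{t,k})\ne0$. By \eqref{eq:rigid}, $c^\ell_{t,k}=0$. As this holds
for all large $t$, \eqref{eq:lstm} gives $\gc^\ell_{t,k}=0$ for all large $t$. This
contradicts $\lambda(\gc^\ell_{t,k})\ne0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:indep}]
Apply Lemma~\ref{lem:spread} to the first layer with $B=\cA$. By
Lemma~\ref{lem:seed}, the space $D_{T_0}$ in its proof is nonzero for some $T_0$,
and the second alternative holds. Since $D_{T_0}$ depends only on $w_{1:T_0}$, this
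remains true for any continuation of that word. The rest of the proof does not
use the values of $(w_t)$.

Suppose that the conclusion holds for the layers below $\ell$, and let $B$ be as
in Lemma~\ref{lem:upper}. All the lower gates and lower $c$'s lie in $B$, so
$B\subset K(B)$. By Lemmas~\ref{lem:spread} and~\ref{lem:upper}, only finitely many
state functions of layer $\ell$ occur in relations modulo $B$.

Consider the space of relations modulo $\cA$ among the state functions of the
layers up to $\ell$. Its projection on the coefficients of layer $\ell$ has finite
dimension. The kernel of this projection consists of relations among the lower
layers, and it has finite dimension too. So the whole space has finite dimension
and involves finitely many state functions. The result follows by induction on
$\ell$.
\end{proof}

\end{document}
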